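\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
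\newcommand{\wt}{\widetilde}

\begin{document}

\title[Finite plane Cremona groups in characteristic $p$]{Finite Subgroups of the Plane Cremona Group:\\ from Characteristic Zero to Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with perfect residue field $k$. We prove that a finite group of order invertible in $k$ embeds in the plane Cremona group over $K$ if and only if it embeds in the plane Cremona group over $k$. When $k$ has characteristic $p\geq 5$, we also list the finite subgroups of order divisible by $p$, up to isomorphism. Along the way, we show that a finite group of order invertible in $k$ that acts faithfully on a stably $k$-rational surface also acts faithfully on a $k$-rational one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cr_2(k)$ be the group of birational automorphisms of $\PP^2_k$. In this paper we reduce the problem of listing the finite subgroups of $\Cr_2(k)$, for every perfect field $k$ of characteristic $p\geq5$, to the same problem in characteristic zero. Groups of order prime to $p$ are handled by a comparison theorem, valid for every $p$. The remaining groups are determined explicitly.

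Over $\mathbb{C}$, the finite subgroups were classified by I.~Dolgachev and V.~Iskovskikh \cite{DI09a}. Over perfect fields, the same authors determined the prime orders of elements \cite{DI09b}, and J.-P.~Serre found the sharp multiplicative bound for orders of subgroups \cite{Ser09}, in both cases away from the characteristic. J.~Smith has worked toward a classification over arbitrary fields of characteristic zero by finding the groups that act on cubic surfaces \cite{Smi24}. In positive characteristic, Dolgachev studied elements of $p$-power order \cite{Dol09}, and the automorphism groups of del Pezzo surfaces over algebraically closed fields were computed by Dolgachev, A.~Duncan and G.~Martin (see \cite{DD19,DM24}). Jordan-type bounds are due to Yu.~Prokhorov and C.~Shramov \cite{PS21}, A.~Vikulova \cite{Vik22}, and Y.~Chen and Shramov \cite{CS25}.

We call a finite group \emph{tame} over $k$ if its order is invertible in $k$, and \emph{wild} otherwise. Since Minkowski, finite matrix groups have been studied by reducing them modulo a prime. For Cremona groups there is no reduction homomorphism. A rational surface with a group action need not have potentially good reduction, and its reductions need not be rational or even have smooth rational points. Our first main result says that the groups can nevertheless be reduced.

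\begin{thm}\label{thm:reduction}
Let $K$ be a complete discretely valued field with perfect residue field $k$, and let $G$ be a finite group that is tame over $k$. Then $G$ embeds in $\Cr_2(K)$ if and only if $G$ embeds in $\Cr_2(k)$.
\end{thm}

\begin{remark}
The passage from $k$ to $K$ follows from a lifting theorem of Serre \cite[\S5]{Ser10}. The new assertion is the passage from $K$ to $k$. It implies that a finite subgroup $G$ of $\Cr_2(\QQ)$ embeds in $\Cr_2(\FF_p)$ for every prime $p$ not dividing $|G|$. For $p\geq 11$ the group $\Cr_2(\QQ_p)$ has no element of order $p$ \cite{Ser09}, so its finite subgroups are exactly the tame subgroups of $\Cr_2(\FF_p)$. A one-sided analogue for essential dimension is proved in \cite{BRV18}.
\end{remark}

Our second main result adds the wild groups. We write $W(k)$ for the ring of Witt vectors and $\mathbf{F}_n$ for the Hirzebruch surfaces. For a quadratic \'etale $k$-algebra $E$, we write $O(E)$ for the orthogonal group of its norm form. For a power $q$ of $p$, we use the Dickson forms
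\[
\alpha=t_0^qt_1-t_0t_1^q,\qquad \beta=(t_0^{q^2}t_1-t_0t_1^{q^2})/\alpha .
\]

\begin{thm}\label{thm:main}
Let $k$ be a perfect field of characteristic $p\geq5$. A finite group $G$ embeds in $\Cr_2(k)$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $G$ is tame and embeds in the plane Cremona group over the field $W(k)[1/p]$, which has characteristic zero.
\item[(ii)] $G$ is wild and embeds in a group of the table whose condition on $k$ is satisfied.
\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Name} & \textbf{Structure} & \textbf{Condition} & \textbf{Surface}\\
\hline
$\mathsf{P}$ & $\PGL_3(k)$ & none & $\PP^2$\\
\hline
$\mathsf{Q}$ & $\Aut(Q)$ & none & smooth quadric, $Q(k)\neq\emptyset$\\
\hline
$\mathsf{F}_n$, $n\geq1$ & $\Aut(\mathbf{F}_n)$ & none & $\mathbf{F}_n$\\
\hline
$\mathsf{U}$ & $U\rtimes M$ & none & Eq.~\ref{eq:U}\\
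\hline
$\mathsf{N}_q(f)$, $f\in\{\alpha,\beta,\alpha\beta\}$ & $O(k\times k).\PGL_2(q)$ & $\FF_q\subseteq k$ & Eq.~\ref{eq:N}\\
\hline
$\mathsf{N}'_q$ & $O(k\otimes_{\FF_q}\FF_{q^2}).\PGL_2(q)$ & $\FF_q\subseteq k$ & Eq.~\ref{eq:N}\\
\hline
$\mathsf{V}_q$ & $C_2^2.\PGL_2(q)$ & $\FF_{q^2}\subseteq k$ & Eq.~\ref{eq:V}\\
\hline
$\mathsf{D}$ & $C_2^4\rtimes\AGL_1(5)$ & $p=5$ & Example~\ref{ex:D}\\
\hline
\end{tabular}
\end{center}
The groups in the last five rows are defined in Examples \ref{ex:U}--\ref{ex:D}.
\end{thm}

\begin{remark}
These results concern isomorphism classes, not conjugacy classes. We do not produce the list of groups in characteristic zero, and we do not treat wild groups when $p$ is $2$ or $3$.
\end{remark}

Smith showed that, in characteristic zero, a group acting on a stably $k$-rational cubic surface also acts on a $k$-rational one \cite[Theorem 1.2]{Smi24}. Our third result is the corresponding statement for abstract groups and arbitrary surfaces. It is what allows us to use singular reductions in the proof of Theorem \ref{thm:reduction}. A smooth projective geometrically rational surface $X$ satisfies \emph{condition} (H1) if $H^1(k',\Pic\overline X)=0$ for every finite extension $k'/k$.

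\begin{thm}\label{thm:rationality}
Let $k$ be a perfect field, and let $X$ be a smooth projective geometrically rational surface over $k$ that has a $k$-point and satisfies \emph{(H1)}. Then every tame finite group of birational automorphisms of $X$ embeds in $\Cr_2(k)$. In particular, this holds when $X$ is stably $k$-rational.
\end{thm}

\begin{remark}
Such a surface need not be $k$-rational; see \cite{TZ26} for stably rational examples. The proof uses the computer-assisted classification of Galois actions satisfying (H1) by Yu.~Tschinkel and K.~Yang, recalled in Theorem \ref{thm:TY}.
\end{remark}

Section 2 collects standard facts on group actions and conic bundles. Section 3 proves Theorem \ref{thm:rationality}. Section 4 constructs equivariant models over valuation rings and proves Theorem \ref{thm:reduction}. Section 5 classifies the wild groups and completes the proof of Theorem \ref{thm:main}.

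\section{Preliminaries}

Throughout, $k$ is a perfect field, $\overline X=X\times_k\bar k$, and $\Aut(X)$ denotes the group of automorphisms defined over $k$.

\subsection{Group theoretic notation}
\begin{itemize}
\item $C_n$ is cyclic and $D_n$ is dihedral, both of order $n$.
\item $A.B$ is an extension of $B$ by a normal subgroup $A$, and $A\wr C_2=(A\times A)\rtimes C_2$.
\item $\PGL_2(q)$ means $\PGL_2(\FF_q)$, and similarly for other linear or affine groups.
\end{itemize}

The group $\Cr_2(k)$ contains $\GL_2(k)\subset\PGL_3(k)$ and $\PGL_2(k)\wr C_2$. It also contains $S_5$, acting on the split quintic del Pezzo surface. The group $\PGL_2(k)$ always contains $S_3$. It contains $C_n$ or $D_{2n}$ whenever that group is tame and $\zeta+\zeta^{-1}\in k$ for a primitive $n$th root of unity $\zeta$ \cite{Bea10}.

\begin{lem}\label{lem:tame}
Let $G$ be tame over $k$.
\begin{itemize}
\item[(i)] If $G$ acts faithfully on an integral $k$-variety and fixes a $k$-point, then it acts faithfully on the Zariski tangent space there.
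\item[(ii)] Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and residue field $k$. If $G$ acts faithfully on a flat, $\varpi$-adically separated $R$-algebra $A$, not necessarily commutative, then it acts faithfully on $A/\varpi A$.
\end{itemize}
\end{lem}
\begin{proof}
In both cases an element $g$ of the kernel acts trivially on the graded ring of a separated filtration. If $g$ is trivial modulo the $j$th step, then $1=g^n=1+n(g-1)$ modulo the next step, where $n=|G|$. Hence $g=1$ by induction.
\end{proof}

\subsection{Minimal surfaces}
A \emph{$G$-surface} is a smooth projective geometrically rational surface with a faithful action of a finite group $G$. Every finite group $G$ of birational automorphisms of a geometrically rational surface acts on a birationally equivalent $G$-surface $X$ of one of two types \cite{Isk79,DI09b}:
\begin{itemize}
\item a del Pezzo surface on which $\Pic(X)^G$ has rank one;
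\item a $G$-equivariant conic bundle such that the two components of each singular geometric fiber are exchanged by some element of $G\times\Gal(\bar k/k)$.
\end{itemize}
We call these surfaces \emph{$G$-minimal}. In the first case the degree $d=K_X^2$ is not $7$, and $\overline X\cong\PP^1\times\PP^1$ if $d=8$. For $d\le5$, the group $\Aut(\overline X)$ embeds in the Weyl group of $K_X^\perp$. A $k$-minimal geometrically rational surface is $k$-rational if and only if it has a $k$-point and $K_X^2\geq5$ \cite[\S4]{Isk96}. Both (H1) and the existence of a $k$-point are stable birational invariants.

\subsection{Conic bundles}\label{ss:conic}
Let $X\to\PP^1$ be a $G$-equivariant conic bundle with $X(k)\neq\emptyset$. We write $H\subset\PGL_2(k)$ for the image of $G$, and $G_F$ for the kernel. The generic fiber corresponds to a quaternion algebra $\mathcal A$ over $k(t)$.

Let $Z\subset\PP^1(\bar k)$ be the set of points whose fiber has two components exchanged by an element of $\Gal(\bar k/k)$. Ignoring $G$ and contracting components of fibers, we reach a relatively minimal model $X'$ of degree $8-|Z|$. By \cite{Isk79,Isk96}, we have $|Z|\neq1$, and $X$ is $k$-rational if and only if $|Z|\leq3$. If $Z$ is empty, then $\mathcal A$ is split. If $|Z|$ is $2$ or $3$, then $X'$ is a del Pezzo surface.

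\begin{lem}\label{lem:fiber}
Suppose $X$ has a singular fiber. Assume either that $G$ is tame, or that $X$ is $G$-minimal and $\operatorname{char}k\neq2$. Then $G_F$ is a tame cyclic or dihedral group, and it embeds in $\PGL_2(k)$.
\end{lem}
\begin{proof}
The group $G_F$ fixes the node of a singular geometric fiber. It acts on the tangent space preserving the quadratic part $xy$ of a parameter on the base, so its image there is cyclic or dihedral. The kernel $P$ is trivial when $G$ is tame.

In the other case, $P$ is the unique Sylow $p$-subgroup of $G_F$, where $p=\operatorname{char}k$. If $P\neq1$, it fixes a unique point of the geometric generic fiber, and this point is defined over $\bar k(t)$ because $p$ is odd. We obtain a section invariant under $G\times\Gal(\bar k/k)$. It meets only one component of a singular fiber, which contradicts minimality.

Finally, an element of order $n$ in $G_F$ is represented by an element of $\mathcal A$ with $\operatorname{trd}^2/\operatorname{nrd}=2+\zeta+\zeta^{-1}$, where $\zeta$ has order $n$. This quantity lies in $k(t)\cap\bar k=k$.
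\end{proof}

\section{Rationality}

In this section $G$ is tame, and $X$ is a $G$-surface with a $k$-point. Let $\Gamma$ be the image of $\Gal(\bar k/k)$ in $\Aut(\Pic\overline X)$. It commutes with $G$. We will see that if $X$ satisfies (H1) without being $k$-rational, this leaves little room for $G$.

\subsection{Conic bundles}
Suppose $X$ is an equivariant conic bundle. An element $\gamma\in\Gamma$ permutes the singular fibers. A cycle of length $l$ is \emph{negative} if $\gamma^l$ exchanges the components of the fibers in it. Since $\Gamma$ lies in a Weyl group of type $\mathsf D$, each $\gamma$ has an even number of negative cycles. For $\Gamma'\subseteq\Gamma$, let $Z(\Gamma')$ be the set of fibers whose two components are exchanged by an element of $\Gamma'$. The next lemma is one half of the standard computation of $H^1$.

\begin{lem}\label{lem:H1}
Let $B$ be a nonempty proper $\Gamma'$-stable subset of $Z(\Gamma')$. If every $\gamma\in\Gamma'$ has an even number of negative cycles in $B$, then $H^1(\Gamma',\Pic\overline X)\neq0$.
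\end{lem}
\begin{proof}
Let $F$ be the class of a fiber. Choose a component $e_b$ of each singular fiber, and put $v=\sum_{b\in B}e_b$. For $\gamma\in\Gamma'$, the difference $\gamma v-v$ is a sum of an even number of terms $F-2e_b$. Thus $v$ is invariant modulo $2$. If $H^1$ vanished, $v$ would be congruent modulo $2$ to an invariant class $D$. But $D\cdot e_b=D\cdot F/2$ for every $b\in Z(\Gamma')$, whereas $v\cdot e_b$ is $-1$ on $B$ and $0$ off $B$.
\end{proof}

\begin{prop}\label{prop:base}
If $X$ satisfies \emph{(H1)} and $|Z|\geq4$, then $|H|\leq2$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:H1} for $\langle\gamma\rangle$, each $\gamma\in\Gamma$ has at most two negative cycles. Let $Z_\gamma$ be the set of its negative cycles of length one. The sets $Z_\gamma$ cover $Z$, are stable under $H$, and have at most two elements. Therefore $h^2$ fixes $Z$ pointwise for every $h\in H$, so $h^2=1$ and $H\subseteq C_2^2$.

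Suppose $H=C_2^2$. Then $H$ has no fixed point on $\PP^1$. Its orbits of size two are the fixed loci of its involutions, and each is $\Gamma$-stable. So $Z$ is a union of at least two of these pairs. Let $B$ be one of them. By Lemma \ref{lem:H1}, some $\gamma\in\Gamma$ has exactly one negative cycle in $B$. Its other negative cycle lies in a different pair. Both cycles have length two, because $Z_\gamma$ is $H$-stable. Then $\gamma^2$ has four negative cycles, a contradiction.
\end{proof}

\subsection{Del Pezzo surfaces}
The following result is a statement about subgroups of Weyl groups, so it holds in every characteristic. Part (i) is due to B.~Kunyavski\u\i, A.~Skorobogatov and M.~Tsfasman \cite{KST89}; see also \cite[Proposition 4.1]{TZ26}. Parts (ii) and (iii) are \cite[Propositions 3 and 4]{TY18}.

\begin{thm}\label{thm:TY}
Let $X$ be a $k$-minimal del Pezzo surface of degree $d$ satisfying \emph{(H1)}.
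\begin{itemize}
\item[(i)] If $d=4$, then $\Gamma$ is $S_3$, $C_2\times S_3$, $C_3\rtimes C_4$ or $C_3\rtimes D_8$. In each case the normal subgroup of order $3$ is not central.
\item[(ii)] The degree $d$ is not $3$.
\item[(iii)] If $d=2$, then either $X$ has a conic bundle structure over $k$, or $\Gamma$ is $D_{14}$, $\AGL_1(7)$, $D_{30}$ or $C_3\rtimes\AGL_1(5)$.
\end{itemize}
\end{thm}

\begin{prop}\label{prop:dPH1}
Let $X$ be a del Pezzo surface of degree $d\in\{2,3,4\}$ that satisfies \emph{(H1)} and is not $k$-rational. Then $G$ embeds in $\Cr_2(k)$.
\end{prop}
\begin{proof}
When $d=2$ we may assume that $G$ contains the Geiser involution $\iota$, since otherwise $G\subset\PGL_3(k)$. Then $\operatorname{char}k\neq2$. Also $G$ has no element of order $5$, by the Riemann--Hurwitz formula for the branch quartic.

Contract $X$ to a $k$-minimal surface $X_0$. By Theorem \ref{thm:TY}(ii), either $X_0$ has degree $4$, or $X=X_0$ has degree $2$.

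\textbf{Case 1}: Suppose $X_0$ has degree $4$. The action of $\Gamma$ on $\Pic\overline{X_0}$ has a kernel of order at most $2$. By Theorem \ref{thm:TY}(i), there are $\sigma,\tau\in\Gamma$ such that $\sigma$ has order $3$ and $\tau\sigma\tau^{-1}=\sigma^{-1}$. The element $\sigma$ fixes the contracted curves, so it lies in $W(\mathsf D_5)$. It is therefore a Coxeter element of a subsystem $\mathsf A_2$. On the plane spanned by this subsystem, $\sigma$ is a rotation of order $3$ and $\tau$ is a reflection. Since $G$ commutes with both, it acts on the plane by $\pm1$.

If $d$ is $3$ or $4$, view $G$ inside $W(\mathsf E_6)$. It normalizes $W(\mathsf A_2)$ and meets it trivially. The quotient of the normalizer by $W(\mathsf A_2)$ is $S_3\wr C_2$. Hence $G\subseteq S_3\wr C_2\subseteq\PGL_2(k)\wr C_2$.

If $d=2$, then $G=G'\times\langle\iota\rangle$, where $G'$ fixes $\mathsf A_2$ pointwise. Thus $G'\subseteq W(\mathsf A_2^\perp)=W(\mathsf A_5)=S_6$. For the simple roots $r,r'$ of $\mathsf A_2$, the group $G'$ fixes the conic classes $F=-K_X+r$ and $F'=-K_X+r'$ on $\overline X$, and $F\cdot F'=3$. As this number is odd, an element of $G'$ acting trivially on the pencil $|F|$ cannot exchange the components of a fiber. Such an element acts trivially on $\Pic\overline X$. Hence $G'$ embeds in $\PGL_2(\bar k)$, and its elements have orders in $\{1,2,3,4,6\}$. It follows that $G'$ is a subgroup of $S_4$ or $D_{12}$. The group $S_4\times C_2$ acts by signed permutations on the $k$-rational surface $x^2+y^2+z^2=1$, and $D_{12}\times C_2=S_3\times C_2^2$ lies in $\PGL_2(k)^2$.

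\textbf{Case 2}: Suppose $X=X_0$ has degree $2$ and a conic bundle structure. There are exactly two such structures, and $\iota$ exchanges them. So $G=G'\times\langle\iota\rangle$, where $G'$ preserves each of them. The square of an element of $G'_F$ acts trivially on $\Pic\overline X$, so $G'_F\subseteq C_2^2$. By Proposition \ref{prop:base}, the group $G'$ has order at most $4$ or is one of $C_2^3$, $C_4\times C_2$, $D_8$. In all cases $G\subseteq D_8\times C_2^2\subset\PGL_2(k)^2$.

\textbf{Case 3}: Suppose $X=X_0$ has degree $2$ and no conic bundle structure. By Theorem \ref{thm:TY}(iii), the group $\Gamma$ contains either an element of order $15$ or a noncentral element of order $7$. The centralizer of such an element in $W(\mathsf E_7)$ is $C_{30}$ or $C_{14}$ respectively. Since $G$ commutes with all of $\Gamma$ and has no element of order $5$, we get $G\subseteq C_6\subset\PGL_2(k)^2$.
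\end{proof}

\subsection{Proof of Theorem \ref{thm:rationality}}
\begin{proof}
We may assume that $X$ is $G$-minimal and not $k$-rational. If $X$ is a conic bundle, then $|Z|\geq4$, so $G_F$ has index at most $2$ in $G$ by Proposition \ref{prop:base}. Hence $G$ embeds in $G_F\wr C_2$, which embeds in $\PGL_2(k)\wr C_2$ by Lemma \ref{lem:fiber}.

Otherwise $X$ is a del Pezzo surface of degree $d\leq4$. If $d=1$, then $G$ fixes the base point of $|-K_X|$, so $G\subset\GL_2(k)$ by Lemma \ref{lem:tame}. The other degrees are covered by Proposition \ref{prop:dPH1}.
\end{proof}

\section{Reduction}

Let $K$, $k$ and $G$ be as in Theorem \ref{thm:reduction}. The surjection from the absolute Galois group of $K$ to that of $k$ has a section \cite[II.4.3, Exercises]{Ser97}; see also \cite{KPR86}. Let $L$ be the perfect closure of the fixed field of a section, and let $\cO$ be its valuation ring. Then $L$ is perfect, its residue field is $k$, its value group is $\QQ$, and all its finite extensions are unramified.

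We write $K'$ for a finite extension of $K$ inside $L$, which we enlarge as needed, and $\cO'$ for its valuation ring. This is a complete discrete valuation ring with residue field $k$. Any finite amount of data over $\cO$ is defined over some $\cO'$. By Lemma \ref{lem:tame}(ii), the actions of $G$ on the integral special fibers constructed below are faithful.

\subsection{Invariant lattices}
A \emph{lattice} in an $L$-vector space is the $\cO$-span of a basis. The use of geometric invariant theory to choose integral models goes back to \cite{Mum77,Bur92,Kol97}. We need an equivariant form that does not enlarge the residue field.

\begin{lem}\label{lem:lattice}
Let $V$ be a finite-dimensional $L$-vector space, and let $G$ act on $\PP(V)$.
\begin{itemize}
\item[(i)] There is a lattice $\Lambda\subset V$ such that the action extends to $\PP(\Lambda)$.
\item[(ii)] If $G$ preserves a semistable hypersurface $f=0$, then $\Lambda$ can be chosen so that the reduction of this hypersurface is semistable.
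\end{itemize}
\end{lem}
\begin{proof}
Since the value group is divisible, each element of $G$ is represented by a matrix whose determinant is a unit. Summing the translates of any lattice by these matrices proves (i).

For (ii), a lattice with semistable reduction exists over some finite extension $K''$ of $K$; see \cite[Lemma 5.3]{Mum77}, and \cite{Ses77,Bur92} for mixed characteristic. By the choice of $L$, we may assume that $K''$ is an unramified Galois extension of a field $K'$ over which all our data are defined.

Identify the Bruhat--Tits building of $\PGL(V)$ over $K''$ with the space of norms of a fixed volume. For such a norm $N$, put $\mu(N)=\log\|f\|_N$. On an apartment with coordinates $w$,
\[
\mu=\max_m\bigl(\log|f_m|+\langle m,w\rangle\bigr),
\]
where $f_m$ is the coefficient of the monomial with exponent $m$. Thus $\mu$ is convex, and it is piecewise linear with rational coefficients for a suitable base of the logarithm. Over a perfect field, an unstable form is destabilized by a rational one-parameter subgroup \cite{Kem78}. So the Hilbert--Mumford criterion says that a vertex gives semistable reduction exactly when it is a local, and hence global, minimum of $\mu$.

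The locus where $\mu$ is minimal is therefore nonempty, closed and convex. It is stable under $G\times\Gal(K''/K')$, so it contains a fixed point by the Bruhat--Tits fixed point theorem. The fixed minimizers in the smallest closed simplex containing this point form a rational polytope. Choose a rational point of it. After enlarging $K'$ inside $L$, this point becomes a vertex. It is still a minimizer, since the original lattice still has semistable reduction. The corresponding lattice is Galois-stable, and it descends to $K'$ because $K''/K'$ is unramified.
\end{proof}

We use the following consequences of the numerical criterion, which hold in every characteristic (see \cite[\S1]{Mum77}). Smooth hypersurfaces of degree at least $2$ are semistable. A semistable quadric surface is smooth. A semistable binary form of degree $n$ has no root of multiplicity greater than $n/2$. A semistable plane quartic has only points of multiplicity at most $2$. A semistable cubic surface has only singularities of types $\mathsf A_1$ and $\mathsf A_2$.

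\begin{remark}\label{rem:toric}
An $L$-rational del Pezzo surface of degree $6$ is a toric compactification of an $L$-torus $T$, and $T$ extends to a torus over $\cO$. Each $L$-point of the open orbit determines a smooth toric model over $\cO$, with $k$-rational special fiber. These models form an affine space under the $\QQ$-vector space $T(L)/T(\cO)=(X_*(T)\otimes\QQ)^{\Gal(\bar L/L)}$. Automorphisms of the surface act affinely on this space. Taking the barycenter of an orbit, we see that every finite group of automorphisms extends to one of the models.
\end{remark}

\subsection{Singular reductions}
The first half of the next proof adapts the specialization method of C.~Voisin \cite{Voi15} and of J.-L.~Colliot-Th\'el\`ene and A.~Pirutka \cite{CTP16}.

\begin{prop}\label{prop:singular}
Let $G$ act on a flat projective $\cO'$-scheme $\cX$ whose generic fiber $X$ is a $K'$-rational $G$-surface. Suppose that the special fiber $S$ is geometrically rational with only singularities of type $\mathsf A$, and let $\wt S$ be its minimal resolution. If $\wt S(k)\neq\emptyset$ or $\operatorname{char}k\neq2$, then $G$ embeds in $\Cr_2(k)$.
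\end{prop}
\begin{proof}
Choose a general point $x\in X(K')$, and let $o\in S(k)$ be its reduction.

\textbf{Case 1}: Suppose $\wt S(k)\neq\emptyset$. By Theorem \ref{thm:rationality}, it suffices to show that $\wt S$ satisfies (H1). Let $\eta$ be the generic point of $S$, and let $F=k(S)$. Since $X$ is rational, its generic point is rationally equivalent to $x$ over $K'(X)$. Specializing over the discrete valuation ring $\cO_{\cX,\eta}$ gives $\eta=o$ in $\CH_0(S_F)$ \cite[\S20.3]{Ful98}. By the localization sequence, the class of $\eta$ in $\CH_0(\wt S_F)$ is supported on the exceptional curves and the preimage of $o$.

The normalization of an exceptional curve is a smooth conic $C$ over a finite extension of $k$. Zero-cycles on a smooth conic are determined by their degree. Since $\wt S$ has a $k$-point, the Lang--Nishimura lemma shows that base change to $F$ does not change the index of $C$. So $\CH_0(C)\to\CH_0(C_F)$ is onto. We conclude that $\eta=z_F$ in $\CH_0(\wt S_F)$ for a zero-cycle $z$ on $\wt S$.

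Spreading out, the diagonal of $\wt S$ is rationally equivalent to the sum of $\wt S\times z$ and a cycle supported on $D\times\wt S$, for some curve $D$. Let these correspondences act on the geometric Picard group. The first term acts as zero, so the identity factors through the permutation module on the geometric components of $D$. A direct summand of a permutation module has vanishing $H^1$ for every open subgroup. This proves (H1).

\textbf{Case 2}: Suppose $\wt S(k)=\emptyset$, so that $\operatorname{char}k\neq2$. Then $o$ is singular. Every $k$-morphism $\PP^1\to S$ is constant, since a nonconstant one would lift to $\wt S$.

We claim that $G$ fixes $o$; this is an instance of the specialization of $R$-equivalence (cf.\ \cite{Kol04}). For $g\in G$, there is a morphism $\PP^1_{K'}\to X$ sending $0$ to $x$ and $\infty$ to $gx$. Resolve $\PP^1_{\cO'}\dashrightarrow\cX$ by blowing up closed points. The geometric special fiber of the resolution is a tree of smooth rational curves. The path in this tree from the section $0$ to the section $\infty$ is fixed by the Galois group, so it consists of copies of $\PP^1_k$. Each of them is contracted in $S$, and hence $go=o$.

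As $G$ is tame, the completed local ring of $\cX$ at $o$ can be written as $\cO'[[u,v,w]]/(\Phi)$, where $G$ acts linearly on the variables and multiplies $\Phi$ by a character $\chi$. Let $\bar\Phi$ be the reduction of $\Phi$, and let $\phi$ be its quadratic part. Then $\phi$ has rank $2$ or $3$. By Lemma \ref{lem:tame}, the group $G$ acts faithfully on $T_oS=\mathbb A^3_k$. It suffices to find a $G$-stable $k$-rational surface spanning this space.

If $\phi$ has rank $3$, Hensel's lemma gives a unique critical point of $\Phi$ with coordinates in the maximal ideal of $\cO'$. This point is fixed by $G$. The value of $\Phi$ there is nonzero, because $X$ is smooth. Therefore $\chi=1$. We take the quadric $\phi=c$, where $c$ is any nonzero value of $\phi$ on $k^3$.

If $\phi$ has rank $2$, choose linear coordinates so that $\phi=\phi(u,v)$, the span of $u,v$ is $G$-stable, and $G$ multiplies $w$ by a character $\psi$. The formal curve $\bar\Phi_u=\bar\Phi_v=0$ is smooth and $G$-stable, with parameter $w$. Since the singularity is isolated, $\bar\Phi$ vanishes on this curve to a finite order $m$. Hence the reduction of $\chi$ is $\psi^m$. We take the surface $\phi(u,v)=cw^m$, where $c$ is a nonzero value of $\phi$ on $k^2$. Its open subset $w\neq0$ is a trivial torsor under a two-dimensional torus, so it is $k$-rational.
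\end{proof}

\subsection{Conic bundles and del Pezzo surfaces}

\begin{prop}\label{prop:redconic}
If $G$ acts faithfully on an $L$-rational conic bundle $X\to\PP^1$, then $G$ embeds in $\Cr_2(k)$.
\end{prop}
\begin{proof}
We use the notation of \S\ref{ss:conic} over $L$, so $|Z|\in\{0,2,3\}$. By Lemma \ref{lem:lattice}, there is a coordinate $t$ for which $H\subset\PGL_2(\cO)$ and the points of $Z$ have distinct reductions.

We first find, ignoring $G$, a conic bundle $\cX'\to\PP^1_{\cO}$ that is smooth over $\cO$, has a $k$-rational special fiber, and has the same generic conic as $X$.
\begin{itemize}
\item If $Z=\emptyset$, take $\PP^1\times\PP^1$.
\item If $|Z|=3$, then $X'\to\PP^1$ is a twist of the pencil of conics through the four standard points of $\PP^2$ by a homomorphism $\Gal(\bar L/L)\to S_4$. This homomorphism is unramified, so we can twist over $\cO$. The special fiber is a quintic del Pezzo surface, hence $k$-rational. The base is the unique smooth model of $\PP^1$ in which the three points remain distinct.
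\item If $|Z|=2$, then $X'$ has degree $6$, and the fibration is induced by a surjection of tori $T\to T'=\PP^1\smallsetminus Z$. The smooth models of $\PP^1$ in which the two points remain distinct form an affine space under $T'(L)/T'(\cO)$. This is a quotient of $T(L)/T(\cO)$, so one of the models of Remark \ref{rem:toric} has the required base.
\end{itemize}

Descend to $K'$, and let $R\subset K'(t)$ be the local ring of $\PP^1_{\cO'}$ at the generic point of the special fiber. The model $\cX'$ gives an Azumaya $R$-order in $\mathcal A$. Its reduction $\overline{\mathcal A}$ is the quaternion algebra over $k(t)$ of a $k$-rational conic bundle.

The group $G$ acts faithfully on $\mathcal A$ by $K'$-algebra automorphisms preserving $R$, so it permutes the maximal $R$-orders. If $\overline{\mathcal A}$ is a division algebra, there is only one maximal order. Otherwise the maximal orders are the vertices of a tree, and $G$ fixes a vertex or the midpoint of an edge. A midpoint becomes a vertex when we replace $K'$ by an extension of even ramification index. So $G$ preserves a maximal order. All maximal orders are conjugate, so its reduction is isomorphic to $\overline{\mathcal A}$. By Lemma \ref{lem:tame}(ii), the group $G$ acts faithfully on $\overline{\mathcal A}$. It therefore acts faithfully on the function field of the associated conic, which is purely transcendental over $k$.
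\end{proof}

\begin{prop}\label{prop:reddP}
If $X$ is an $L$-rational $G$-minimal del Pezzo surface, then $G$ embeds in $\Cr_2(k)$.
\end{prop}
\begin{proof}
Let $d$ be the degree. If $d=9$, apply Lemma \ref{lem:lattice}(i). If $d=1$, then $G\subset\GL_2(L)\subset\PGL_3(L)$, and the same applies. If $d=8$, then $X$ is a quadric in $\PP^3$, and Lemma \ref{lem:lattice}(ii) gives an action on a smooth quadric with a $k$-point. If $d=6$, use Remark \ref{rem:toric}. If $d=5$, then $G\subseteq S_5$.

\textbf{Case 1}: Suppose $d=3$. Lemma \ref{lem:lattice}(ii) gives an equivariant model whose special fiber $S$ is a cubic surface with only $\mathsf A_1$ and $\mathsf A_2$ singularities. It has a $k$-point. If this point is singular, projection from it shows that $S$ is $k$-rational. If it is smooth, Proposition \ref{prop:singular} applies.

\textbf{Case 2}: Suppose $d=4$. If $\operatorname{char}k=2$, then $G$ is a subgroup of odd order in $W(\mathsf D_5)=C_2^4\rtimes S_5$, so it embeds in $S_5$. Assume $\operatorname{char}k\neq2$.

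Let $V=H^0(X,-K_X)$, and let $P$ be the two-dimensional space of quadrics vanishing on $X$. Over $\bar L$ there is a basis $x_i$ of $V$, unique up to order and scaling, in which each $Q\in P$ equals $\sum_{i=1}^5\ell_i(Q)x_i^2$. By Lemma \ref{lem:lattice}(ii), there is a $G$-stable lattice in $P$ for which the quintic $\prod\ell_i$ has semistable reduction. Scale the $x_i$ so that each $\ell_i$ is primitive on this lattice. The lattice spanned by the $x_i$ does not depend on the remaining choices. It is therefore stable under $G$ and $\Gal(\bar L/L)$, and it descends to $L$.

We obtain an equivariant model whose special fiber is cut out by the pencil $\sum\bar\ell_ix_i^2$. The $\bar\ell_i$ are nonzero, and no three are proportional. This intersection has two $\mathsf A_1$ points for each proportional pair and is smooth elsewhere. Proposition \ref{prop:singular} applies.

\textbf{Case 3}: Suppose $d=2$. If $\operatorname{char}k=2$, then $G$ has odd order and embeds in $\PGL_3(L)$. Otherwise write $X$ as $w^2=f(x,y,z)$, with $G$ acting linearly on $x,y,z$ and by a character on $w$. By Lemma \ref{lem:lattice}(ii), and after rescaling $w$, we may assume that the action and $f$ are integral and that $\bar f$ is semistable.

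If $\bar f$ is reduced, it has only isolated double points. Then $w^2=\bar f$ has only singularities of type $\mathsf A$, and Proposition \ref{prop:singular} applies.

If $\bar f$ is not reduced, then $\bar f=c\phi^2$ for a nondegenerate quadratic form $\phi$, since a double line would produce a point of multiplicity at least $3$. The group $G$ acts on the conic $\phi=0$ and multiplies $w/\phi$ by a sign. This gives a homomorphism $G\to SO(\phi)\times\{\pm1\}=O(\phi)$. By Lemma \ref{lem:tame}(ii), a nontrivial element in the kernel of the first component is the Geiser involution, and its sign is $-1$. So $G$ embeds in $O(\phi)$, which acts faithfully on the $k$-rational quadric $\phi=c'$ for any nonzero value $c'$ of $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}
\begin{proof}
If $G\subset\Cr_2(K)$, then $G$ acts on an $L$-rational $G$-minimal surface. Propositions \ref{prop:redconic} and \ref{prop:reddP} show that $G$ embeds in $\Cr_2(k)$.

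Conversely, let $X$ be a $k$-rational $G$-surface. In equal characteristic, $k$ embeds in $K$ and there is nothing to prove. In mixed characteristic, $W(k)$ embeds in $K$. By \cite[\S5]{Ser10}, a tame action on a smooth projective geometrically rational surface lifts to an action on a smooth projective $W(k)$-scheme. Galois orbits of disjoint $(-1)$-curves lift uniquely and can be contracted over $W(k)$. So a contraction of $X$ to a $k$-minimal surface lifts as well. The generic fiber of the lift is therefore birational to a surface of degree at least $5$. It has a $K$-point by Hensel's lemma, so it is $K$-rational.
\end{proof}

\section{The Classification}

From now on $k$ has characteristic $p\geq5$. We identify a binary form with its dehomogenization in $t=t_0/t_1$. Thus $\alpha=t^q-t$ and $\beta=\alpha^{q-1}+1$. The form $\alpha$ vanishes on $\PP^1(\FF_q)$, and $\beta$ vanishes on the rest of $\PP^1(\FF_{q^2})$. Both have even degree. For $g\in\GL_2(q)$ we have $\alpha\circ g=\det(g)\alpha$ and $\beta\circ g=\beta$.

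We begin by constructing the groups in the table.

\begin{example}[$\mathsf U$]\label{ex:U}
Let $M\subset\GL_2(k)$ be a finite group of monomial matrices, and let $\chi$ be the character by which it multiplies the form $xy$. Let $U\subset k$ be a finite additive subgroup stable under multiplication by $\chi(M)$. Consider the $k$-rational surface
\begin{equation}\label{eq:U}
xy=\prod_{u\in U}(t-u).
\end{equation}
Let $U$ translate $t$, and let $m\in M$ act linearly on $(x,y)$ and multiply $t$ by $\chi(m)$. The substitution $t\mapsto\chi(m)t$ multiplies the right side by a constant, and the linear term shows that this constant is $\chi(m)$. We obtain a faithful action of $U\rtimes M$.
\end{example}

\begin{example}[$\mathsf N_q(f)$ and $\mathsf N_q'$]\label{ex:N}
Suppose $\FF_q\subseteq k$. Let $E$ be a quadratic \'etale $k$-algebra with conjugation $z\mapsto\bar z$, and let $f$ be a binary form of degree $2n$. Consider the surface
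\begin{equation}\label{eq:N}
z\bar z=f(t_0,t_1)
\end{equation}
in $\PP(1,1,n,n)$, where $z$ is an $E$-valued coordinate. Let $\mathsf N_q(E,f)$ be the group of its automorphisms of the form $(t,z)\mapsto(gt,cz)$ or $(t,z)\mapsto(gt,c\bar z)$, with $g\in\GL_2(q)$ and $c\in E^\times$. We put
\[
\mathsf N_q(f)=\mathsf N_q(k\times k,f),\qquad \mathsf N_q'=\mathsf N_q(k\otimes_{\FF_q}\FF_{q^2},\beta).
\]
The first surface is $xy=f$, which is $k$-rational. The second is $k$-rational because $\beta$ is a norm from $\FF_{q^2}[t]$. When $f=1$, we read \eqref{eq:N} as the product of $\PP^1$ and the split conic $z\bar z=1$, so that $\mathsf N_q(E,1)\subset\Aut(\PP^1\times\PP^1)$.
\end{example}

\begin{example}[$\mathsf V_q$]\label{ex:V}
Suppose $\FF_{q^2}\subseteq k$, and choose $\kappa\in\FF_{q^2}$ with $\kappa^{q-1}=-1$. Let $\mathsf V_q$ be the group of birational automorphisms of the surface
\begin{equation}\label{eq:V}
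\kappa\alpha(t)x^2+\beta(t)y^2=1
\end{equation}
of the form $(t,x,y)\mapsto(gt,ux,vy)$, with $g\in\PGL_2(q)$ and $u,v\in k(t)$. Every element of $\FF_q$ is a square in $k$, so each $g$ has exactly four lifts.

We have $\beta=1$ at the zeros of $\alpha$, including $(1,0)$, and $\kappa\alpha\in\FF_q^\times$ at the roots of $\beta$. So the quaternion algebra $(\kappa\alpha,\beta)$ over $\FF_{q^2}(t)$ is unramified, hence split. Therefore the surface is $k$-rational.
\end{example}

\begin{example}[$\mathsf D$]\label{ex:D}
Let $p=5$. Blow up the five points of $\PP^2$ with parameters in $\FF_5$ on a smooth conic over $\FF_5$. The result is a split quartic del Pezzo surface, so all its automorphisms are defined over $\FF_5$. The stabilizer of $\FF_5$ in $\PGL_2(\bar k)$ is $\AGL_1(5)$, so the automorphism group is $C_2^4\rtimes\AGL_1(5)$ by \cite[Theorem 3.1]{DD19}.
\end{example}

\subsection{Del Pezzo surfaces}

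\begin{prop}\label{prop:wilddP}
Let $G$ be wild, and let $X$ be a $k$-rational $G$-minimal del Pezzo surface. Then $G$ embeds in a group of type $\mathsf P$, $\mathsf Q$ or $\mathsf D$.
\end{prop}
\begin{proof}
This is clear in degrees $9$ and $8$. In degree $6$, the group $\Aut(\overline X)$ is an extension of $D_{12}$ by a torus and has no element of order $p$. In degrees $5$, $4$ and $3$, the order of the Weyl group forces $p=5$.

In degree $5$, we have $G\subseteq S_5\cong\PGL_2(5)$, which lies in $\Aut(\PP^1\times\PP^1)$. In degree $4$, an element of order $5$ acts on the pencil of quadrics as a translation, so the five singular members form a copy of $\FF_5$. Thus $G\subseteq\mathsf D$ by \cite[Theorem 3.1]{DD19}. In degree $3$, there is no automorphism of order $5$ in characteristic $5$ \cite[Table 1]{DD19}.

In degree $2$, we have $p\in\{5,7\}$, and an element of order $p$ acts nontrivially on the branch quartic. If $g'$ is the genus of the quotient, then $4=p(2g'-2)+(p-1)s$, where each fixed point contributes at least $2$ to the integer $s$. The only solution is $p=7$, $g'=0$, $s=3$. It corresponds to the hyperelliptic curve $y^7-y=x^2$, which is not a plane quartic.

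In degree $1$, write $X$ as $y^2=x^3+f_4(t_0,t_1)x+f_6(t_0,t_1)$. An automorphism has the form $(t,x,y)\mapsto(gt,\lambda^2x,\lambda^3y)$, and we may normalize $\lambda=1$. Hence $G\subset\GL_2(k)$.
\end{proof}

\subsection{Conic bundles}
Let $G$ be wild, and let $X$ be a $k$-rational $G$-minimal conic bundle with at least one singular fiber. By Lemma \ref{lem:fiber}, the group $G_F$ is tame and is cyclic or dihedral. So $H$ contains an element of order $p$. Such an element has one fixed point on $\PP^1$, and its other orbits have size $p>3$. Since $|Z|\in\{0,2,3\}$, we conclude that $Z=\emptyset$. Thus \emph{the algebra $\mathcal A$ is split, and the components of each singular fiber are defined over the residue field of its base point.}

The fixed point of an element of order $p$ in $\PGL_2(k)$ is $k$-rational. By Dickson's theorem (see \cite{Fab23}), we can therefore choose $t$ so that either $H$ fixes $\infty$, or $\FF_q\subseteq k$ and $H$ is the standard subgroup $\PSL_2(q)$ or $\PGL_2(q)$.

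\begin{prop}\label{prop:borel}
If $H$ fixes $\infty$, then $G$ embeds in a group of type $\mathsf Q$ or $\mathsf U$.
\end{prop}
\begin{proof}
Let $U\subset H$ be the subgroup of translations. After translating $t$, we may assume that the stabilizer of $0$ is a complement to $U$. Let $M\subset G$ be its preimage. This is a tame group, and it multiplies $t$ by a character $\chi$.

Conjugation by $G$ preserves the constant $\zeta+\zeta^{-1}$ attached to each element of $G_F$. So if $G_F\neq C_2^2$, then $G$ acts on the rotation subgroup of $G_F$ by $\pm1$. In every case, the image of $G$ in $\Aut(G_F)$ has order dividing $6|G_F|$. Hence the preimage of $U$ is $G_F\times U$, and $G=U\rtimes M$ with $M$ acting through $\chi$.

If the fiber over $0$ is smooth, it is $\PP^1_k$ because $\mathcal A$ is split. By Lemma \ref{lem:tame}, the action on this fiber together with $\chi$ embeds $M$ in $\PGL_2(k)\times k^\times$. Then $G\subset\PGL_2(k)\times\AGL_1(k)\subset\Aut(\PP^1\times\PP^1)$.

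If the fiber is singular, then $M$ acts faithfully on the tangent space at the node and permutes the two $k$-rational branches. The quadratic part of $t$ is $xy$ in suitable coordinates. So $M$ is a monomial group that multiplies $xy$ by $\chi$, and $G$ is a group of Example \ref{ex:U}.
\end{proof}

For the remaining groups, we remove the singular fibers over free $H$-orbits without changing $G$.

\begin{lem}\label{lem:orbits}
Let $H$ be $\PSL_2(q)$ or $\PGL_2(q)$, and let $f$ be a squarefree binary form over $k$ whose zero set is $H$-stable. Then $f=\alpha^i\beta^j\psi^2I$, where $i,j\in\{0,1\}$ record the vanishing of $f$ on the two orbits in $\PP^1(\FF_{q^2})$, the form $\psi$ is a power of $\alpha$ or $\beta$, and $I\in k(t)^H$.

If $H=\PSL_2(q)$, then $\alpha$ is an invariant function times a square when $q\equiv3\pmod 4$, and the same holds for $\beta$ when $q\equiv1\pmod 4$.
\end{lem}
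\begin{proof}
The group $H$ acts freely outside $\PP^1(\FF_{q^2})$, and the quotient map is $\alpha^a/\beta^b$. Here $(a,b)=(q(q-1),q+1)$ for $\PGL_2(q)$, and half of this for $\PSL_2(q)$. Write $f=\alpha^i\beta^jf_1$, where $f_1$ vanishes on $r$ free geometric orbits. The divisors of $f_1/\alpha^{ar}$ and $f_1/\beta^{br}$ are pulled back from $\PP^1/H$, so both functions are invariant. At least one of $a,b$ is even, which proves the first claim. For $\PSL_2(q)$ exactly one is even, and the invariance of $\alpha^a/\beta^b$ gives the second.
\end{proof}

\begin{prop}\label{prop:PGL}
If $H$ is $\PSL_2(q)$ or $\PGL_2(q)$, then $G$ embeds in a group of type $\mathsf P$, $\mathsf Q$, $\mathsf N_q(f)$ with $f\in\{\alpha,\beta,\alpha\beta\}$, or $\mathsf N_q'$, or else $\FF_{q^2}\subseteq k$ and $G\cong\mathsf V_q$.
\end{prop}
\begin{proof}
If $G_F$ is trivial, then $G\subset\PGL_2(k)$. Three cases remain.

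\textbf{Case 1}: Suppose the rotation subgroup of $G_F$ has order at least $3$. Then $X$ is a form of an exceptional conic bundle in the sense of \cite[\S5.2]{DI09a}, as we now recall. A generating rotation fixes two points of the geometric generic fiber, with distinct constant eigenvalues. Its fixed locus is smooth, so these points give disjoint sections $\Sigma_\pm$ of $\overline X$. The pair is stable under $G\times\Gal(\bar k/k)$ and defines a quadratic \'etale algebra $E$. By minimality, the two sections meet different components of each singular fiber and are exchanged by some element. So they have the same self-intersection $-n$, and there are $2n$ singular fibers.

Let $e_b^+$ be the component over $b$ that meets $\Sigma_+$, and let $F_\infty$ be the fiber over $\infty$. The divisor $\Sigma_+-\Sigma_-+\sum_b e_b^+-nF_\infty$ is numerically trivial, so it is the divisor of a function $z$ defined over $E$. Then $z\bar z=f$, where $f$ is a squarefree form of degree $2n$ vanishing at the singular fibers. Comparing divisors shows that $G\subset\mathsf N_q(E,f)$.

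Write $f=\alpha^i\beta^j\psi^2I$ as in Lemma \ref{lem:orbits}. The formulas for the action of $G$ on $t$ and $z'=z/\psi$ preserve the equation $z'\bar z'=\alpha^i\beta^jI$. Since $I$ is invariant, they also preserve $z'\bar z'=\alpha^i\beta^j$. Since $\psi$ is semi-invariant, we get an embedding $G\subset\mathsf N_q(E,\alpha^i\beta^j)$.

The algebra $E$ splits over the residue field of every zero of $f$. If $i=1$, this gives $E=k\times k$. If $(i,j)=(0,1)$, it gives $E=k\times k$ or $E=k\otimes_{\FF_q}\FF_{q^2}$. If $i=j=0$, then $G\subset\Aut(\PP^1\times\PP^1)$.

\textbf{Case 2}: Suppose $G_F=C_2^2$. Diagonalizing $G_F$, we write the generic fiber as $\sum_{i=1}^3a_ix_i^2=0$. The group $G$ acts by semilinear monomial substitutions, and $H$ permutes the three indices. The perfect group $\PSL_2(q)$ fixes each index. As in Case 1, we may absorb squares into the $x_i$ without changing the abstract group $G$. We may also multiply the $a_i$ by any functions that $H$ permutes in the same way as the indices.

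Suppose first that $H$ fixes every index. The ratios $a_i/a_j$ are $H$-invariant modulo squares. By Lemma \ref{lem:orbits}, we may assume that they lie in $\{1,\alpha,\beta,\alpha\beta\}$ modulo squares, and that one of them is trivial if $H=\PSL_2(q)$. If one ratio is trivial, we can bring the equation to the form $x^2-y^2=f$ with $f\in\{1,\alpha,\beta,\alpha\beta\}$, and then $G\subset\mathsf N_q(k\times k,f)$. Otherwise $H=\PGL_2(q)$, and we can bring the equation to the form \eqref{eq:V}. Then $\alpha$ is $H$-invariant modulo squares, so every element of $\FF_q$ is a square in $k$. Hence $\FF_{q^2}\subseteq k$ and $G\cong\mathsf V_q$.

Suppose next that $H=\PGL_2(q)$ exchanges two indices. Write the generic fiber as $ax^2+by^2=1$. Let $\nu\in\FF_q^\times$ be a nonsquare. By Lemma \ref{lem:orbits} for $\PSL_2(q)$, we may assume that $a=fI$, where $I$ is $\PSL_2(q)$-invariant and
\[
f\in\{1,\beta\}\ \text{ if } q\equiv3\!\!\pmod 4,\qquad f\in\{1,\alpha\}\ \text{ if } q\equiv1\!\!\pmod 4.
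\]
Since $b\equiv a(\nu t)$ modulo squares, we may assume that $b=\delta f(t)I(\nu t)$, where $\delta=\nu$ if $f=\alpha$ and $\delta=1$ otherwise. Removing the factors $I(t)$ and $I(\nu t)$ gives the equation $f\cdot(x^2+\delta y^2)=1$. With $E=k[s]/(s^2+\delta)$ and $z=f\cdot(x+sy)$, we find $G\subset\mathsf N_q(E,f)$.

If $f=1$, we are done. If $f=\beta$, then $E=k\otimes_{\FF_q}\FF_{q^2}$. If $f=\alpha$, the order of $I$ at $0$ is a multiple of $q(q-1)/2$, which is even. The residue at $0$ of the original algebra $\mathcal A=(a,b)$ is then $-\nu$ modulo squares. Since $\mathcal A$ is split, $E=k\times k$.

\textbf{Case 3}: Suppose $G_F=C_2$. The preimage $G'$ of $\PSL_2(q)$ is $\PSL_2(q)\times C_2$ or $\SL_2(q)$. In the first case $G$ embeds in $H\times G/\PSL_2(q)$. The second factor has order at most $4$, so $G\subset\PGL_2(k)^2$. If $G=G'=\SL_2(q)$, then $G\subset\GL_2(k)$.

It remains to treat $G'=\SL_2(q)$ and $H=\PGL_2(q)$. Choose $\lambda\in\FF_q^\times$ with $-\lambda$ a nonsquare, taking $\lambda=1$ if $q\equiv3\pmod4$. Let $g=\left(\begin{smallmatrix}0&\lambda\\1&0\end{smallmatrix}\right)$. A lift $\gamma\in G$ of $g$ acts on $\SL_2(q)$ as conjugation by $g$, and $\gamma^2=\pm1$. This sign determines $G$, so it suffices to realize both signs.

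If $q\equiv3\pmod 4$, the subgroup $\langle\SL_2(q),g\rangle$ of $\GL_2(k)$ realizes $+1$. For the other cases, use the surface $xy=f$, with $f=\alpha\beta$ for any $q$, or with $f=\alpha$ for $q\equiv1\pmod 4$. Then $n=\frac12\deg f$ is odd. So $\SL_2(q)$ acts faithfully through the coordinates $t_0,t_1$, and its center negates $x$ and $y$. The automorphism
\[
\gamma\colon(t,x,y)\mapsto(gt,-\lambda y,x)
\]
normalizes $\SL_2(q)$ in the required way, and $\gamma^2$ multiplies $x$ and $y$ by $-\lambda^{1-n}$. For $f=\alpha\beta$ we have $n-1=(q^2-1)/2$, which gives $-1$. For $f=\alpha$ we have $n-1=(q-1)/2$ and $\lambda$ is a nonsquare, which gives $+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
The statement for tame groups is Theorem \ref{thm:reduction} with $K=W(k)[1/p]$. Each group in the table embeds in $\Cr_2(k)$ under the stated condition, by Examples \ref{ex:U}--\ref{ex:D}.

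Conversely, a wild subgroup $G$ of $\Cr_2(k)$ acts on a $k$-rational $G$-minimal surface $X$. If $X$ is a del Pezzo surface, apply Proposition \ref{prop:wilddP}. If $X$ is a conic bundle without singular fibers, then $\mathcal A$ is split, so $X$ is $\PP^1\times\PP^1$ or $\mathbf F_n$ with $n\geq1$. Conic bundles with singular fibers are covered by Propositions \ref{prop:borel} and \ref{prop:PGL}.
\end{proof}

\end{document}
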